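\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^N}
\newcommand{\hrn}{H^1(\rn)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\numberwithin{equation}{section}

\title[A short proof for normalized ground states]{Normalized ground states to $L^2$-(sub)critical Schr\"odinger equations and cooperative systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schino's theorems on ground states to
\[
-\Delta u_j+\lambda_ju_j=\partial_jF(u)\ \text{ in }\rn,\qquad |u_j|_{L^2}=a_j,\qquad j\in\{1,\dots,M\},
\]
with $F$ at most $L^2$-critical. It uses no concentration-compactness, no coupled rearrangement, and no equality case of a rearrangement inequality. For $M=1$ we also remove the extra assumption made in dimension one for the symmetry of minimizers. For $M\ge2$, one of the original statements requires a further lower bound on the masses: we prove it under this bound and show that it is false without it.
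\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Given $N,M\ge1$ and $a\in\,]0,\infty[^M$, we seek $\lambda\in\R^M$ and $u\in\hrn^M$ such that
\begin{equation}\label{e-main}
\begin{cases}
-\Delta u_j+\lambda_ju_j=\partial_jF(u)\\
\int_{\rn}u_j^2\,dx=a_j^2
\end{cases}
\quad j\in\{1,\dots,M\}.
\end{equation}
Such pairs describe standing waves of prescribed masses for coupled Schr\"odinger equations. They correspond to the critical points of
\[
J(u):=\int_{\rn}\frac12|\nabla u|^2-F(u)\,dx
\quad\text{on}\quad
\cS:=\{u\in\hrn^M : |u_j|_2=a_j\text{ for all }j\}.
\]
As in \cite{Schino}, a solution is a \textit{ground state} if $u$ minimizes $J$ on the larger set
\[
\cD:=\{u\in\hrn^M : |u_j|_2\le a_j\text{ for all }j\}.
\]

Put $2_\#:=2+4/N$ and, for $N\ge3$, $2^*:=2N/(N-2)$. The following hypotheses are those of \cite{Schino}.
\begin{itemize}
\item[(F0)] $F\in\cC^1(\R^M)$. If $N=1$, then $|\nabla F(u)|\le S|u|$ on $[-1,1]^M$ for some $S>0$. If $N=2$, then for each $b>0$ we have $|\nabla F(u)|\le S_b(|u|+e^{b|u|^2}-1)$ on $\R^M$ for some $S_b>0$. If $N\ge3$, then $|\nabla F(u)|\le S(|u|+|u|^{2^*-1})$ on $\R^M$ for some $S>0$.
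\item[(F1)] $\eta_\infty:=\limsup_{|u|\to\infty}F(u)/|u|^{2_\#}<\infty$.
\item[(F2)] $\lim_{u\to0}F(u)/|u|^2=0$.
\item[(F3)] $\eta_0:=\liminf_{u\to0}F(u)/|u|^{2_\#}\in\,]0,\infty]$.
\end{itemize}
Let $C_\#$ be the optimal constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{e-GN}
|w|_{2_\#}^{2_\#}\le C_\#|w|_2^{4/N}|\nabla w|_2^2,\qquad w\in\hrn,
\end{equation}
so that $C_\#=C_{N,2_\#}^{2_\#}$ in the notation of \cite{Schino}. The conditions on $a$ are
\begin{gather}
2\eta_\infty C_\#|a|^{4/N}<1,\label{e-small}\\
2\eta_0C_\#M^{2/N}\min_{1\le j\le M}a_j^{4/N}>1.\label{e-large}
\end{gather}

Minimization under mass constraints goes back to C. A. Stuart \cite{Stuart}, T. Cazenave \& P.-L. Lions \cite{CazeLions}, and P.-L. Lions \cite{Lions}. The use of $\cD$ in \cite{Schino} follows B. Bieganowski \& J. Mederski \cite{BiegMed}. The works closest to ours are those of J. Schino \cite{Schino} and, for $M=1$, of L. Jeanjean \& S.-S. Lu \cite{JeanLu}. In both, existence for $M=1$ comes from Lions' vanishing lemma, Brezis--Lieb splitting, and strict subadditivity. The shape of minimizers in dimension $N\ge2$ is deduced from a theorem of M. Mari\c{s} \cite{Maris} and from the analysis of equality in the P\'olya--Szeg\H{o} inequality \cite{BZ}. For systems, \cite{Schino} treats two forms of coupling separately, one of them by means of the rearrangement of M. Shibata \cite{Shibata}. We invoke none of these results.

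\begin{Th}\label{T-1}
Let $M=1$ and assume (F0)--(F3), \eqref{e-small}, and \eqref{e-large}. Then \eqref{e-main} has a solution $(\lambda,u)\in\,]0,\infty[\,\times\cS$ with $J(u)=\inf_\cD J=\inf_\cS J<0$. Every minimizer of $J|_\cD$ has constant sign and, after a translation, is radial and radially monotone.
\end{Th}

This is \cite[Theorem 1.1]{Schino}, except that the last assertion is stated there for $N=1$ only when $F$ is even or $F'$ is locally Lipschitz continuous. The Lipschitz condition also appears in \cite[Theorem 1.4]{JeanLu}.

For $M\ge2$, one structural assumption covers both couplings of \cite{Schino}.
\begin{itemize}
\item[(F4)] $F(u)=\sum_{j=1}^MF_j(u_j)+\sum_{\ell=1}^L\prod_{j\in I_\ell}\widetilde F_{\ell,j}(u_j)$, where each $I_\ell\subset\{1,\dots,M\}$ has at least two elements, and all $F_j,\widetilde F_{\ell,j}\in\cC^1(\R)$ are even, vanish at $0$, and are nondecreasing on $[0,\infty[$.
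\end{itemize}
We shall also refer to the conditions
\begin{itemize}
\item[(P)] for each $j$ there is $q\le N/(N-2)$ with $\liminf_{t\to0^+}F_j'(t)/t^q>0$,
\end{itemize}
which is used only for $N\ge5$, and
\begin{equation}\label{e-comp}
2\eta_jC_\#a_j^{4/N}>1\ \text{ for all }j,\qquad\text{where }\eta_j:=\liminf_{t\to0}\frac{F_j(t)}{|t|^{2_\#}}\ge\eta_0.
\end{equation}

\begin{Th}\label{T-2}
Let $M\ge2$ and assume (F0)--(F4), \eqref{e-small}, and \eqref{e-large}. Then $J|_\cD$ has a minimizer $u$, with $J(u)<0$, whose components are radial, radially nonincreasing, and either positive or zero. It satisfies the differential equations in \eqref{e-main} for some $\lambda\in[0,\infty[^M$ with $\max_j\lambda_j>0$.
\begin{itemize}
\item[(a)] If $N\le4$ or (P) holds, then $\lambda_j>0$ and $|u_j|_2=a_j$ whenever $u_j\ne0$. If \eqref{e-comp} holds as well, then $(\lambda,u)\in\,]0,\infty[^M\times\cS$.
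\item[(b)] If $\eta_0=\infty$, then $u\in\cS$.
\end{itemize}
Whenever $u\in\cS$, all its components are positive, $(\lambda,u)$ solves \eqref{e-main}, and $J(u)=\inf_\cD J=\inf_\cS J$.
\end{Th}

Condition \eqref{e-comp} is automatic if $\eta_0=\infty$. It is also automatic if $N\ge5$ and (P) holds, because then $F_j(t)\ge c|t|^{2+2/(N-2)}$ near $0$ and $\eta_j=\infty$. Thus Theorem \ref{T-2} contains all of \cite[Theorem 1.5 (b)]{Schino}. It also contains \cite[Theorem 1.5 (a)]{Schino}, except when $N\le4$, $\eta_0<\infty$, and \eqref{e-comp} fails. In that case the original statement, which still asserts a ground state in $\cS$, is false.

\begin{Prop}\label{P-counter}
For all $N\ge1$, $M\ge2$, and $\eta\in\,]0,\infty[$ there is $F$ satisfying (F0)--(F4), with $L=1$, $I_1=\{1,\dots,M\}$, no $F_j$ or $\widetilde F_{1,j}$ identically zero, $\eta_\infty=0$, and $\eta_0=\eta_1=\eta$, such that \eqref{e-main} has no ground state whenever $2\eta C_\#a_1^{4/N}\le1$.
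\end{Prop}

If $a_1=\dots=a_M$ and $2\eta C_\#a_1^{4/N}=1$, then \eqref{e-small} and \eqref{e-large} both hold, so this is a counterexample. It also shows that the constant in \eqref{e-comp} is sharp. The proof in \cite{Schino} applies the scalar result \cite[Lemma 2.3]{Schino} to each $F_j$. The hypothesis needed for this is precisely \eqref{e-comp}, which does not follow from \eqref{e-large} because of the factor $M^{2/N}$.

Our proof rests on the fact that the theorems need only one convergent minimizing sequence. We do not address the compactness of all of them, which \cite{Schino} uses for orbital stability. A dilation lets us pass to functions of one sign, so Schwarz rearrangement applies even if $F$ is not even. The masses are then recovered from two explicit competitors. The shape of all minimizers follows from their $\cC^1$ regularity when $N\ge2$, and from inserting a constant piece into the graph when $N=1$.

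Several of these devices are known. The compactness of symmetric sequences is as in \cite{BerLions}, and is already used in \cite[Theorem 1.5 (a)]{Schino}. Lemma \ref{L-add} is an instance of the added mass technique of \cite{JeanSq}, and the scaling in Lemma \ref{L-mult} is that of \cite{Jeanjean}. Dilations are used to exclude sign changes in \cite{BJM,JeanLu}, and a sign reduction precedes symmetrization in \cite{MedZeng} for the Born--Infeld problem. Lemma \ref{L-refl} (i) and the idea of gluing reflected minimizers are due to O. Lopes \cite{Lopes} and Mari\c{s} \cite{Maris}; we give a short version for one constraint. Polarization of minimizers is used, together with a maximum principle, in \cite{Brock}. Finally, the proof of Theorem \ref{T-2} (a) contains the elementary radial case of the Liouville theorems \cite[Lemma A.2]{Ikoma} and \cite[Theorem 8.4]{QS}, which play the same role in \cite{Schino}.

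\subsection{Notations and structure of the paper}
We write $|\cdot|_p$ for the $L^p(\rn)$ norm, $F_\pm:=\max\{\pm F,0\}$, and $m:=\inf_\cD J$. A \textit{minimizer} is always a minimizer of $J|_\cD$. A function is \textit{symmetric-decreasing} if it is nonnegative, radial, and radially nonincreasing. Besides \eqref{e-GN} and Rellich's theorem, we use the following textbook facts.
\begin{itemize}
\item Under (F0) and (F2), $F(0)=0$ and $J$ is of class $\cC^1$ on $\hrn^M$.
\item The Schwarz rearrangement $w^*$ of $w\in\hrn$ is symmetric-decreasing, is equimeasurable with $|w|$, and satisfies $|\nabla w^*|_2\le|\nabla w|_2$ \cite[Section 3.3 and Lemma 7.17]{LiebLoss}.
\item If $M=1$, every solution $u\in\hrn$ of $-\Delta u+\lambda u=F'(u)$ is of class $\cC^1$. Indeed, (F0) gives $F'(u)\in L^p_{\rm loc}$ for all $p<\infty$, by boundedness of $u$ if $N=1$, by Trudinger's inequality if $N=2$, and by the Brezis--Kato theorem \cite[Lemma B.3]{Struwe} if $N\ge3$. Hence $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$.
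\item If $0\le w\in\hrn$, $\lambda\ge0$, and $-\Delta w+\lambda w\ge0$, then $w>0$ or $w=0$ (the strong maximum principle, cf.\ \cite[Theorem 8.19]{GT}).
\end{itemize}
Theorem \ref{T-1} is proved in Section \ref{M1}, Theorem \ref{T-2} in Section \ref{M2}, and Proposition \ref{P-counter} in Appendix \ref{App}.

\section{Ground states for $M=1$}\label{M1}

In Sections \ref{M1} and \ref{M2}, (F0)--(F3), \eqref{e-small}, and \eqref{e-large} are in force. The first three lemmas hold for every $M\ge1$.

\begin{Lem}\label{L-min}
We have $m>-\infty$. If some minimizing sequence for $J|_\cD$ has symmetric-decreasing components, then so does some minimizer.
\end{Lem}
\begin{proof}
Fix $\eta>\max\{\eta_\infty,0\}$ with $2\eta C_\#|a|^{4/N}<1$. By (F1) and (F2), $F_+(u)\le c|u|^2+\eta|u|^{2_\#}$ for some $c>0$. Applying \eqref{e-GN} to $|u|$ we get
\[
J(u)\ge\Bigl(\frac12-\eta C_\#|a|^{4/N}\Bigr)|\nabla u|_2^2-c|a|^2,\qquad u\in\cD.
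\]
So $m>-\infty$ and the given sequence $u^n$ is bounded. Along a subsequence it converges weakly in $\hrn^M$, strongly in $L^{2_\#}_{\rm loc}$, and a.e.\ to some $u\in\cD$ with symmetric-decreasing components.

By monotonicity, $\omega_N|x|^N|u^n(x)|^2\le|a|^2$, where $\omega_N$ is the volume of the unit ball. Given $\varepsilon>0$, (F2) therefore yields a ball outside which $F_+(u^n)\le\varepsilon|u^n|^2$ for all $n$. Inside this ball, $F_+(u^n)\to F_+(u)$ in $L^1$. Thus $\limsup_n\int F_+(u^n)\le\int F_+(u)$. Fatou's lemma for $F_-$ and the weak lower semicontinuity of $|\nabla\cdot|_2$ now give $J(u)\le m$.
\end{proof}

For a unit vector $\xi\in\R^M$ let $\eta(\xi):=\liminf_{t\to0}F(t\xi)/|t|^{2_\#}\ge\eta_0$.

\begin{Lem}\label{L-add}
Let $u\in\cD$, $b>0$, and $|\xi|=1$ satisfy $|u_j|_2^2+b^2\xi_j^2\le a_j^2$ for all $j$. If $2\eta(\xi)C_\#b^{4/N}>1$, then $m<J(u)$. In particular, $m<0$.
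\end{Lem}
\begin{proof}
Take $\eta<\eta(\xi)$ with $2\eta C_\#b^{4/N}>1$. Since $C_\#$ is optimal, there is $w\in\cC_c^\infty(\rn)$ with $|w|_2=b$ and $\frac12|\nabla w|_2^2<\eta|w|_{2_\#}^{2_\#}$. Both properties persist if $w$ is replaced by $s^{N/2}w(s\,\cdot)$. Taking $s$ small, we may thus assume $F(w\xi)\ge\eta|w|^{2_\#}$ everywhere, so that $J(w\xi)<0$.

Cutting off $u$ far away, we obtain a compactly supported $v$ with $|v_j|\le|u_j|$ for all $j$ and $J(v)+J(w\xi)<J(u)$. Translate $w$ off the support of $v$. Then $v+w\xi\in\cD$ and $m\le J(v+w\xi)=J(v)+J(w\xi)<J(u)$.

For the last assertion take $u=0$, $\xi=a/|a|$, and $b=|a|$, and use \eqref{e-large} together with $|a|^2\ge M\min_ja_j^2$.
\end{proof}

\begin{Lem}\label{L-mult}
Every minimizer $u$ satisfies the differential equations in \eqref{e-main} for some $\lambda\in[0,\infty[^M$. Moreover, $|u_j|_2=a_j$ whenever $\lambda_j>0$, and
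\begin{equation}\label{e-lambda}
\sum_{j=1}^M\lambda_j|u_j|_2^2=\frac2N|\nabla u|_2^2-2m>0.
\end{equation}
\end{Lem}
\begin{proof}
Vary only the component $u_j$. If $|u_j|_2<a_j$, all small variations are admissible and the $j$th equation holds with $\lambda_j=0$. Otherwise it holds by the Lagrange multiplier rule, and $\lambda_j\ge0$ because replacing $u_j$ by $tu_j$, $0<t<1$, cannot decrease $J$.

For $s>0$ the function $u^s:=s\,u(s^{2/N}\cdot)$ has the same masses as $u$, and
\[
J(u^s)=s^{-2}J(su)+\frac12(s^{4/N}-1)|\nabla u|_2^2.
\]
The derivative of the right-hand side vanishes at $s=1$. Since $J'(u)u=-\sum_j\lambda_j|u_j|_2^2$ and $J(u)=m<0$, this is \eqref{e-lambda}.
\end{proof}

For the rest of this section $M=1$. By Lemma \ref{L-mult}, \textit{every minimizer has $\lambda>0$, lies in $\cS$, and is of class $\cC^1$}.

\begin{Lem}\label{L-sign}
If $u\in\cD$ changes sign and $J(u)<0$, then $J(v)<J(u)$ for some $v\in\cS$ of constant sign.
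\end{Lem}
\begin{proof}
Let $w_1:=\max\{u,0\}$, $w_2:=\min\{u,0\}$, and $q_i:=|w_i|_2^2/a^2\in\,]0,1[$. Then $v_i:=w_i(q_i^{1/N}\cdot)\in\cS$ and
\[
q_iJ(v_i)=\frac12q_i^{2/N}|\nabla w_i|_2^2-\int_{\rn}F(w_i)\,dx<J(w_i).
\]
Summing, we see that $\mu:=\min_iJ(v_i)$ satisfies $(q_1+q_2)\mu<J(u)<0$. As $q_1+q_2\le1$, it follows that $\mu<J(u)$.
\end{proof}

\begin{Lem}\label{L-refl}
Let $u$ be a minimizer and $\sigma$ the reflection in a hyperplane $\Pi$.
\begin{itemize}
\item[(i)] If $\Pi$ bisects $\int u^2\,dx$, then the two $\sigma$-invariant functions $u^\pm$ that agree with $u$ on one side of $\Pi$ are minimizers, and the normal derivative of $u$ vanishes on $\Pi$.
\item[(ii)] If $x\notin\Pi$ and $u(x)=u(\sigma x)$, then $\nabla u(x)=\nabla(u\circ\sigma)(x)$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) We have $u^\pm\in\cS$ and $J(u^+)+J(u^-)=2m$, so both are minimizers. Being $\cC^1$ and $\sigma$-invariant, $u^+$ has zero normal derivative on $\Pi$, and hence so does $u$.

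(ii) Let $H$ be the open half-space bounded by $\Pi$ that contains $x$. Define $v\in\hrn$ as $\max\{u,u\circ\sigma\}$ in $H$ and as $\min\{u,u\circ\sigma\}$ elsewhere. For a.e.\ $y$, the values of $(v,|\nabla v|)$ at $y$ and $\sigma y$ are those of $(u,|\nabla u|)$ in some order. Thus $v$ is a minimizer, hence $\cC^1$. The functions $v-u$ and $v-u\circ\sigma$ are nonnegative in $H$ and vanish at $x$, so their gradients vanish at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
By Lemmas \ref{L-add} and \ref{L-sign}, there is a minimizing sequence whose terms all have the same constant sign. The hypotheses are invariant under $F\mapsto F(-\,\cdot)$, so we may take this sign to be positive. Schwarz rearrangement then preserves $\int u^2$ and $\int F(u)$ and does not increase $J$. Lemmas \ref{L-min} and \ref{L-mult} give the required solution.

Now let $u$ be any minimizer. It has constant sign by Lemma \ref{L-sign}, and as before we may assume $u\ge0$.

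\smallskip
\textit{Step 1: if $u=\varphi(|\cdot|)$ is radial, then $\varphi$ is nonincreasing.} Suppose $\varphi'(r)>0$ for some $r>0$. Then $\varphi(r)>0$. Since $u\in L^2(\rn)$, there is a first $R>r$ with $\varphi(R)=\varphi(r)$, and $\varphi'(R)\le0$. Apply Lemma \ref{L-refl} (ii) to the reflection that exchanges $x=-re_1$ and $Re_1$. The first components of the two gradients are $-\varphi'(r)$ and $-\varphi'(R)$, so $\varphi'(r)=\varphi'(R)\le0$, a contradiction.

\smallskip
\textit{Step 2: $N\ge2$.} We show, for $k=N,N-1,\dots,0$, that every nonnegative minimizer $u$ that is even in each of $x_1,\dots,x_k$ is radial about a point whose first $k$ coordinates vanish. The case $k=0$, with Step 1, is our goal.

If $k=N$, then $u(-x)=u(x)$, so every hyperplane through $0$ bisects the mass. By Lemma \ref{L-refl} (i), $\nabla u(x)\cdot\nu=0$ whenever $\nu\perp x$. Thus $u$ is constant on the spheres centred at $0$.

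Assume the claim for some $k\ge1$ and let $u$ be even in $x_1,\dots,x_{k-1}$. Translate $u$ in the direction $e_k$ so that $\Pi=\{x_k=0\}$ bisects its mass. The minimizers $u^\pm$ are even in $x_1,\dots,x_k$, so $u^\pm=\varphi^\pm(|\cdot-p^\pm|)$, where the first $k$ coordinates of $p^\pm$ vanish. The profiles $\varphi^\pm$ decrease to $0$ by Step 1, and $u^+=u^-=u$ on $\Pi$. For small $t>0$, the set $\{x\in\Pi:u(x)>t\}$ is therefore a nonempty bounded ball of $\Pi$ centred both at $p^+$ and at $p^-$. Hence $p^+=p^-$ and, comparing on $\Pi$ again, $\varphi^+=\varphi^-$. So $u$ is radial about $p^+$.

\smallskip
\textit{Step 3: $N=1$.} Let $G(t):=F(t)-\lambda t^2/2$ and $\beta:=\max u$. Since $u''=-G'(u)$, the function $\frac12u'^2+G(u)$ is constant. It is also integrable, so
\begin{equation}\label{e-first}
u'^2=-2G(u).
\end{equation}
We claim that $G<0$ on $]0,\beta[$. Otherwise, by \eqref{e-first}, $G(t)=0$ for some $t\in\,]0,\beta[$. Put
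\[
I(v):=J(v)+\frac\lambda2|v|_2^2=\int_\R\frac12v'^2-G(v)\,dx,\qquad w:=\min\{u,t\}.
\]
Then $I(u)-I(w)=\int_{\{u>t\}}u'^2\,dx>0$. Cut the graph of $w$ at a point of height $t$ and insert a horizontal segment of length $(a^2-|w|_2^2)/t^2$. The resulting function $v$ lies in $\cS$, and $I(v)=I(w)<I(u)$ because $G(t)=0$. Hence $J(v)<J(u)$, and this contradiction proves the claim.

By \eqref{e-first} and (F2), $|u'|\le Cu$, so $u>0$ by Gronwall's lemma. Thus $u'\ne0$ wherever $u<\beta$. It follows that $\{u=\beta\}$ is an interval, say $[-\rho,\rho]$ with $\rho\ge0$ after a translation, and that $u$ is strictly monotone on either side of it. Integrating \eqref{e-first},
\[
|x|-\rho=\int_{u(x)}^\beta\frac{dt}{\sqrt{-2G(t)}}\qquad\text{for }|x|>\rho.
\]
So $u$ is a nonincreasing function of $|x|$.
\end{proof}

\section{Ground states for $M\ge2$}\label{M2}

\begin{proof}[Proof of Theorem \ref{T-2}]
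Let $\prod_{j\in I}g_j(u_j)$ be one of the summands in (F4), the case of a single factor included, and let $u\in\cD$. For $t_j>0$, the sets $\{g_j(u_j^*)>t_j\}$ are concentric balls with the same measures as the sets $\{g_j(u_j)>t_j\}$. Therefore
\[
\Bigl|\bigcap_{j\in I}\{g_j(u_j)>t_j\}\Bigr|\le\min_{j\in I}\bigl|\{g_j(u_j)>t_j\}\bigr|=\Bigl|\bigcap_{j\in I}\{g_j(u_j^*)>t_j\}\Bigr|.
\]
Integrating in all the $t_j$ gives $\int\prod_jg_j(u_j)\,dx\le\int\prod_jg_j(u_j^*)\,dx$. Hence $J(u_1^*,\dots,u_M^*)\le J(u)$, and Lemma \ref{L-min} provides a minimizer $u$ with symmetric-decreasing components. We have $J(u)<0$ by Lemma \ref{L-add}, and Lemma \ref{L-mult} gives $\lambda\in[0,\infty[^M\setminus\{0\}$. By (F4),
\begin{equation}\label{e-super}
-\Delta u_j+\lambda_ju_j=\partial_jF(u)\ge F_j'(u_j)\ge0,
\end{equation}
so each $u_j$ is positive or zero.

\smallskip
(b) If $|u_j|_2<a_j$, then Lemma \ref{L-add} with $\xi=e_j$ and $b^2=a_j^2-|u_j|_2^2$ gives $m<J(u)$, which is absurd.

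\smallskip
(a) Suppose that $u_j=\varphi(|\cdot|)>0$ and $\lambda_j=0$. All components of $u$ are continuous away from $0$, so $\varphi\in\cC^2(]0,\infty[)$. By \eqref{e-super}, the function $h(r):=-r^{N-1}\varphi'(r)$ satisfies $h'\ge r^{N-1}F_j'(\varphi)\ge0$. As $\varphi$ decreases to $0$, we have $h(r_0)>0$ for some $r_0>0$, and
\begin{equation}\label{e-tail}
\varphi(r)\ge\int_r^{2r}h(s)s^{1-N}\,ds\ge2^{1-N}h(r)r^{2-N},\qquad r\ge r_0.
\end{equation}
If $N\le4$, this contradicts $u_j\in L^2(\rn)$. If $N\ge5$, put $\kappa:=N/(N-2)>1$. By (P) and \eqref{e-tail}, there are $c,c'>0$ such that
\[
h'(r)\ge c\,r^{N-1}\varphi(r)^\kappa\ge c'\,\frac{h(r)^\kappa}{r}\qquad\text{for large }r.
\]
This is impossible, because $h'/h^\kappa$ is integrable at infinity and $1/r$ is not. Thus $u_j\ne0$ implies $\lambda_j>0$, and then $|u_j|_2=a_j$ by Lemma \ref{L-mult}.

Finally, assume \eqref{e-comp} and note that $\eta(e_j)=\eta_j$. If $u_j=0$, then Lemma \ref{L-add} with $\xi=e_j$ and $b=a_j$ gives $m<J(u)$. So no component vanishes.
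\end{proof}

\appendix
\section{A counterexample}\label{App}

\begin{proof}[Proof of Proposition \ref{P-counter}]
Fix $p\in\,]2,2_\#[$, let $g(t):=|t|^{2_\#}/(1+|t|^{2_\#})$, and define
\[
F(u):=\eta g(u_1)+\sum_{j=2}^M|u_j|^p+\eta g(u_1)^2\prod_{j=2}^Mg(u_j).
\]
Since $0\le g<1$ and $|g'(t)|\le c|t|$, conditions (F0)--(F2) and (F4) hold, with $\eta_\infty=0$ and $\eta_1=\eta$.

Let $0<\delta<1$. In the cone $|u_1|\ge(1-\delta)|u|$, the lower limit of $F(u)/|u|^{2_\#}$ at $0$ is at least $\eta(1-\delta)^{2_\#}$. Outside this cone $F(u)\ge c_\delta|u|^p$, so the quotient tends to $\infty$. As $\eta_0\le\eta_1$, we conclude that $\eta_0=\eta$.

For $t\ne0$ we have $g(t)+g(t)^2<g(t)/(1-g(t))=|t|^{2_\#}$. If $2\eta C_\#a_1^{4/N}\le1$, then \eqref{e-GN} shows that every $u\in\cS$ satisfies
\[
J(u)-J(0,u_2,\dots,u_M)>\frac12|\nabla u_1|_2^2-\eta|u_1|_{2_\#}^{2_\#}\ge0.
\]
Since $(0,u_2,\dots,u_M)\in\cD$, no element of $\cS$ minimizes $J|_\cD$.
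\end{proof}

\end{document}
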